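\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\def\C{\mathbb C}
\def\MM{\mathcal M}
\def\BB{\mathcal B}
\def\ZZ{\mathcal Z}
\def\De{\Delta}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\rad{\operatorname{rad}}
\def\md{\operatorname{mod}}

\title{The area of the Mandelbrot set near non-uniformly hyperbolic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $z^d+c_0$ be at most finitely renormalizable, with only repelling cycles. We show that $c_0$ is a Lebesgue density point of the complement of the Mandelbrot set $\MM_d$ as soon as the derivatives along the critical orbit tend to infinity. This condition is also necessary if $d=2$ or if the map is non-renormalizable. At Collet--Eckmann parameters we determine the area of $\MM_d\cap D(c_0,r)$ up to constants, and find the best exponent in its power law decay.
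\end{abstract}

\section{Introduction}

Fix $d\ge2$ and let
\[
f_c(z)=z^d+c .
\]
The parameters for which the orbit of $0$ is bounded form the Mandelbrot set $\MM_d$. We ask how much area $\MM_d$ has near a boundary point, and how the answer depends on the expansion along the critical orbit.

Put $\xi_n(c)=f_c^n(0)$ and $\lambda_n(c)=Df_c^n(c)$, and let $m$ denote area. A parameter $c\in\MM_d$ is \emph{Collet--Eckmann} (CE) if $|\lambda_n(c)|\ge Ce^{\gamma n}$ for some $C,\gamma>0$ and all $n$. It is a \emph{Yoccoz parameter} if $f_c$ is at most finitely renormalizable and all its cycles in $\C$ are repelling. Every CE-parameter is a Yoccoz parameter.

J.~Rivera-Letelier~\cite{RL1} proved that non-recurrent CE-parameters are Lebesgue density points of $\C\setminus\MM_d$. J.~Graczyk and G.~\'Swi\c{a}tek~\cite{GS1,GS2} obtained this for almost every point of $\partial\MM_d$ with respect to harmonic measure. These works rest on a quantitative similarity between $\MM_d$ and the Julia set. M.~Aspenberg, M.~Bylund and W.~Cui treated slowly recurrent CE-maps~\cite{ABC0}, and then all CE-parameters~\cite{ABC}, by parameter exclusion. Their theorem gives no rate.

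For general Yoccoz parameters the picture is mixed. A.~Avila, M.~Lyubich and W.~Shen~\cite{ALS} showed that they are never density points of $\MM_d$. Graczyk and \'Swi\c{a}tek observed that they need not be density points of the complement either; see~\cite[Remark~1.2]{ABC}. Our first result locates the dividing line.

\begin{Thm}\label{A}
Let $c_0$ be a Yoccoz parameter.
\begin{enumerate}
\item[(a)] If $|\lambda_n(c_0)|\to\infty$, then $c_0$ is a Lebesgue density point of $\C\setminus\MM_d$.
\item[(b)] The converse holds if $d=2$. For $d\ge3$ it holds if $f_{c_0}$ is non-renormalizable.
\end{enumerate}
\end{Thm}

\begin{Rem}
No growth rate or summability is required in (a). We do not prove (b) for renormalizable maps of degree $d\ge3$. It would follow from local quasiconformality of the straightening map, for which we know a reference only in degree two. Infinitely renormalizable parameters are not treated.
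\end{Rem}

At CE-parameters we compute the area. Call $z$ \emph{precritical of order $k$} if $k\ge0$ is minimal with $f^k(z)=0$, and put $s_z=|Df^k(z)|^{-1}$. For $f=f_{c_0}$ let
\[
t=\frac{2d}{d-1},\qquad S(r)=\sum_{z\in D(c_0,r)\ \text{precritical}}s_z^{\,t}.
\]

\begin{Thm}\label{B}
If $c_0$ is Collet--Eckmann, there is $C>1$ such that for all small $r$
\[
C^{-1}S(r/C)\le m\big(\MM_d\cap D(c_0,r)\big)\le C\,S(Cr).
\]
The lower bound is already attained by hyperbolic parameters.
\end{Thm}

A time $n$ is a \emph{closest return} if $|\xi_n|<|\xi_k|$ for $1\le k<n$. Let $\theta$ be the lower limit of $\log|\lambda_n|/\log|\lambda_{n-1}|$ along closest returns, with $\theta=1$ if $0$ is non-recurrent. At a CE-parameter $0<\theta\le1$.

\begin{Cor}\label{Cor}
Let $c_0$ be Collet--Eckmann and $A(r)=m(\MM_d\cap D(c_0,r))$. Then
\[
\liminf_{r\to0}\frac{\log A(r)}{\log r}=\frac{2d}{d-\theta}>2
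\qquad\text{and}\qquad A(r)\ge C^{-1}\Big(\frac r{\log(1/r)}\Big)^{t}.
\]
If $0$ is non-recurrent, then $A(r)$ is comparable to $r^{t}$.
\end{Cor}

For $d=2$ the area is thus of order $r^4$ at every Misiurewicz point. It is $r^{4+o(1)}$ at every slowly recurrent CE-parameter, since then $\theta=1$. To our knowledge the order of magnitude was not previously known in either case.

\bigskip
\noindent\emph{Ideas of the proof.} We replace parameter exclusion by Rivera-Letelier's backward contraction~\cite{RL2}, used for all nearby parameters down to a finite scale. The transversality sum of Avila and Levin~\cite{Av,Le} need not converge in our setting. We show instead, by the Cauchy--Pompeiu formula, that its truncations vary slowly with the scale; the argument is close in spirit to Levin's use of Cauchy transforms. We then cover $\MM_d$ by discs attached to the precritical points and iterate the covering. Each precritical point $z$ accounts for a hyperbolic component of size $s_z^{d/(d-1)}$, the scaling familiar from~\cite{Mc}. The recursion in Lemma~\ref{q} resembles the escaping and landing probabilities of~\cite{AL}. The converse uses the a priori bounds of~\cite{AKLS,ALS} and adapts arguments from~\cite{LS,RS2}.

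\section{Preliminaries}

We write $\MM=\MM_d$ and $D_y=D(0,y)$. For a disc $\De$, $\eta\De$ is the concentric disc with $\eta$ times the radius. In Sections 2--4, constants called $C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $d$. The parameter is dropped from the notation when it is clear.

A \emph{pull-back of order $k\ge0$} of a set $V$ is a component of $f^{-k}(V)$. It is \emph{critical} if $k\ge1$ and it contains $0$. For a precritical point $z$ of order $k$, let $\phi_z$ be the branch of $f^{-k}$ with $\phi_z(0)=z$. Let $Z(y)=Z_c(y)$ be the set of precritical points whose orbit stays outside $D_y$ until it reaches $0$. We use the following known results.

\begin{enumerate}
\item[(K1)] If $c_0$ is a Yoccoz parameter and $y>0$, then $|Df^n|$ grows at a uniform exponential rate along orbit segments outside $D_y$~\cite{KvS,RS1}. By compactness this holds uniformly for all $c$ near $c_0$.
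\item[(K2)] If moreover $|\lambda_n(c_0)|\to\infty$, then $f_{c_0}$ is backward contracting~\cite[Theorem~A]{LS}. In particular, the critical pull-backs of $D_y$ have diameter $o(y)$ as $y\to0$.
\item[(K3)] Non-recurrent CE-parameters are density points of $\C\setminus\MM$~\cite{RL1}. Hence they form a set of zero area.
\end{enumerate}

\subsection{Backward contraction and good parameters}

Put $R_c(y)=y^d/\sup\diam W$, where $W$ runs over the pull-backs of $D_y$ that meet $D(c,y^d)$. Clearly
\begin{equation}\label{mono}
R(y')\ge (y'/y)^dR(y)\qquad(y'\le y).
\end{equation}
The next lemma is a variant of~\cite[Lemma~1]{RS2}.

\begin{Lem}\label{bc}
If the critical pull-backs of $D_y$ have diameter $o(y)$, then $R(y)\to\infty$ as $y\to0$.
\end{Lem}
\begin{proof}
Fix a large $K$. For small $y$ the critical pull-backs of $D_{Ky}$ lie in $D_{y/K}$. Let $W$ be a pull-back of $D_y$. If the corresponding pull-back of $D_{Ky}$ is not univalent, then some $f^j(W)$ lies in $D_{y/K}$, so $W$ lies in a pull-back of $D_y$ of smaller order. We may therefore assume that $W=\phi(D_y)$ with $\phi$ univalent on $D_{Ky}$. If $c\in\phi(D_{Ky})$, then $W\subset D(c,(y/K)^d)$. Otherwise Koebe's theorem gives $\diam W\lesssim\dist(c,W)/K$. Thus $R(y)\gtrsim K$.
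\end{proof}

We record a similar \emph{reduction}. Let $W$ be a pull-back of $D_y$ of order $k$. Suppose that those of smaller order which meet $D(c,y^d)$ have diameter at most $(y/2)^d$. If $f^j(W)$ meets $D_{y/2}$ for some $j<k$, then $f^{j+1}(W)\subset D(c,y^d)$, and so $W$ lies in a pull-back of $D_y$ of order $j$.

Until the end of Section 5, $c_0$ is a Yoccoz parameter with $R_{c_0}(y)\to\infty$. Let $L$ be a large constant, and choose $\delta_0$ with $R_{c_0}(y)>(2L^2)^d$ for $y\le2\delta_0$.

\begin{Def}
A parameter $c$ is \emph{$x$-good} if $R_c(y)\ge L^{2d}$ for $x\le y\le\delta_0$.
\end{Def}

\begin{Lem}\label{open}
For each $x>0$, all parameters close enough to $c_0$ are $x$-good.
\end{Lem}
\begin{proof}
Otherwise there are $c\to c_0$, $y\in[x,\delta_0]$ and pull-backs $W$ of $D_y$ meeting $D(c,y^d)$ with $\diam W>(y/L^2)^d$. Take their orders $k$ minimal. By the reduction, $W,\dots,f^{k-1}(W)$ avoid $D_{y/2}$, so $k$ is bounded by (K1). In the limit we get $R_{c_0}(2y)\le(2L^2)^d$, a contradiction.
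\end{proof}

In the rest of this section $c$ is $x$-good.

\begin{Lem}\label{koebe}
Let $x/L\le y\le\delta_0/L$. Suppose that $\zeta,\dots,f^{k-1}(\zeta)\notin D_y$ and $f^k(\zeta)\in D_{Ly}$, and let $W\ni\zeta$ be the pull-back of $D_{Ly}$ of order $k$. Then $W,\dots,f^{k-1}(W)$ avoid $D_{y/2}$, so $f^k:W\to D_{Ly}$ is conformal. If $W$ meets $D(c,(Ly)^d)$, then $\diam W\le(y/L)^d$.
\end{Lem}
\begin{proof}
The last statement is the definition. If $f^j(W)$ met $D_{y/2}$, it would give $f^{j+1}(W)\subset D(c,y^d)$, and hence $f^j(\zeta)\in D_y$.
\end{proof}

Thus $\phi_z$ is univalent on $D_{Ly}$ for $z\in Z(y)$. If the orbit of $\zeta$ first enters $D_y$ at the point $w$, then $\zeta=\phi_z(w)$ with $z\in Z(y/2)$, and $|\phi_z'|\asymp s_z$ on $D_y$. We call this the \emph{first entry decomposition} at scale $y$.

Let $\BB(y)$ be the set of $z\in Z(y/2)$ such that $\phi_z(D_y)$ meets $D(c,y^d)$. Such points satisfy $|z-c|<2y^d$. For $16x/L\le y\le\delta_0/L$, the reduction and Koebe's theorem give
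\begin{equation}\label{R}
R(y)\asymp\inf_{z\in\BB(y)}y^{d-1}/s_z .
\end{equation}

\subsection{Poincar\'e sums}

Let $X(y)$ be the set of $\zeta\in D_y\setminus D_{y/2}$ that never return to $D_y$, and put $q(y)=m(X(y))/y^2$. The sets $f^{-k}(X(y))$, $k\ge0$, are pairwise disjoint. Hence, for any family of univalent inverse branches $\phi$ of iterates of $f$ on $D_{2y}$,
\begin{equation}\label{wander}
q(y)\,y^2\sum_\phi|\phi'(0)|^2\lesssim m\Big(\bigcup_\phi\phi(X(y))\Big).
\end{equation}

\begin{Lem}\label{q}
There is $\delta_1>0$ such that $q(y)\gtrsim1$ for $x/L\le y\le L\delta_1$, provided that $c$ lies in a fixed small neighbourhood of $c_0$.
\end{Lem}
\begin{proof}
Take an escaping orbit of $f_{c_0}$ starting very near $0$, and let $\zeta$ be its last point of minimal modulus. If $y_*$ is slightly larger than $|\zeta|$, then a neighbourhood of $\zeta$ lies in $X(y_*)$ for all $c$ near $c_0$. So $q(y_*)\ge q_*>0$, with $y_*\le\delta_0/L$.

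Now let $Y\le y_*$ and $Y/L\le y\le Y/\sqrt L$. Put $N=f(X(y))$, so that $m(N)\lesssim y^{2d}q(y)$. Take a disc $B$ of radius $\asymp y^d$ with $2B\subset f(D_y\setminus D_{y/2})$. Points of $B$ that never enter $D_{2y}$ belong to $N$. The others lie in sets $\phi(D_{2y})$ given by the first entry decomposition. By Lemma~\ref{koebe}, each such $\phi$ is univalent on $D_{2Y}$ and satisfies $\phi(X(Y))\subset N$. So \eqref{wander} gives
\[
y^{2d}\lesssim m(N)\Big(1+\frac{y^2}{Y^2q(Y)}\Big),\qquad\text{and hence}\qquad \frac1{q(y)}\le C+\frac{C}{L\,q(Y)}.
\]
For $L\ge2C$, iterating from $y_*$ gives $1/q(y)\le3C$ for all small enough $y\ge x/L$.
\end{proof}

From now on all parameters lie in this neighbourhood. We shrink it so that (K1) holds there for the disc $D_{\delta_1/4}$. Put
\[
Z^*(y)=Z(y/4)\cap D(c,3y^d),\quad E(y)=y^{2-2d}\sum_{z\in Z^*(y)}s_z^2,\quad P(u,y)=\sum_{w\in Z(u)\cap D_y}s_w^2 .
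\]
Since $\BB(y)\subset Z^*(y)$, we have $R(y)\gtrsim E(y)^{-1/2}$.

\begin{Lem}\label{poin}
Let $16x/L\le u\le y\le\delta_1$.
\begin{enumerate}
\item[(a)] $E(y)\lesssim L^{-2}$.
\item[(b)] If $w\in Z(u)$ and $0<|w|<y$, then $s_w\lesssim1/R(2|w|)$ and $s_w\le1$. Moreover, with $\epsilon=CL^{-2}$,
\[
P(u,y)\le\prod_{j\ge0,\ 2^{-j}y>u}\big(1+CE(2^{-j}y)\big)\lesssim(y/u)^\epsilon .
\]
\item[(c)] $|Df^n|$ grows at a uniform exponential rate along orbit segments outside $D_u$, with constants depending on $c$ and $u$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) For $z\in Z^*(y)$, the branch $\phi_z$ maps $D_{Ly/4}$ univalently into $D(c,4y^d)$. Apply \eqref{wander} at scale $Ly/8$.

(b) Let $v=2^{-j}y$ satisfy $v/2\le|w|<v$. The first entry decomposition at scale $v$ gives $f(w)=\phi_z(w')$, with $z\in\BB(v)$ and $w'\in Z(u)\cap D_v$ of smaller order than $w$. So
\[
s_w\lesssim v^{1-d}s_zs_{w'}\lesssim s_{w'}/R(v).
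\]
The bounds on $s_w$ follow by induction on the order. Summing the first inequality gives $P(u,v)-P(u,v/2)\le CE(v)P(u,v)$, also when the sums are restricted to bounded order and are thus finite. Since $P(u,v)=1$ for $v\le u$, the product formula follows.

(c) By compactness it suffices to show that the derivative is unbounded along each infinite orbit outside $D_u$. Let $v$ be the lower limit of its modulus. If $v>\delta_1/2$, use (K1). Otherwise the orbit eventually avoids $D_{v/2}$ and visits $D_{2v}$ infinitely often. By \eqref{R}, each return multiplies the derivative by at least $R(2v)/C\ge2$.
\end{proof}

As $E_{c_0}$ does not depend on $L$, part (a) shows that $E_{c_0}(y)\to0$ as $y\to0$.

\section{Transversality and start-up}

\subsection{Transversality}

A precritical point $z$ of order $k$ moves holomorphically under small changes of $c$. Differentiating $f_c^k(z(c))=0$ gives
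\begin{equation}\label{speed}
\frac{d}{dc}\big(c-z(c)\big)=T_z:=\sum_{j=0}^k\frac1{Df^j(z)} .
\end{equation}
We show that this speed is almost the same for all $z\in Z^*(y)$. Put
\[
e(y)=y\,\delta_1^{-2d-1}+\sum_{j\ge1,\ 2^jy\le\delta_1}2^{-j}E(2^jy)^{1/3},
\]
and choose $\delta_2\le\delta_1/L$ so that $e(y)\lesssim L^{-2/3}$ for $y\le\delta_2$.

\begin{Lem}\label{trans}
Let $c$ be $x$-good and $x/\sqrt L\le y\le\delta_2$. There is a number $T_c(y)\ne0$ such that
\[
|T_z/T_c(y)-1|\lesssim e(y)\qquad\text{for all }z\in Z^*(y).
\]
If $y'\in[y/L,y]$ is in the same range, then $|T_c(y')/T_c(y)-1|\lesssim e(y)+e(y')$. For fixed $y$, $T_c(y)$ is bounded for $c$ near $c_0$.
\end{Lem}
\begin{proof}
Let $\psi:\C\to[0,1]$ be smooth, with $\psi=0$ on $D_{y/8}$, $\psi=1$ outside $D_{y/4}$ and $|\nabla\psi|\lesssim1/y$. Put $g=\psi/f'$ and
\[
U=\sum_{n\ge0}\ \prod_{i<n}g\circ f^i .
\]
By Lemma~\ref{poin}(c) the series converges uniformly. We have $U(\infty)=1$, and $U(z)=T_z$ for $z\in Z(y/4)$. Define $T_c(y)=U(c)$. The last assertion then follows from (K1).

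Let $M=\sup_{D(c,3y^d)}|U|$. Let $\nu(\zeta)$ count the visits of the orbit of $\zeta$ to $D_{2y}$, up to and including its first entry into $D_{y/8}$. Termwise differentiation gives
\[
\bar\partial U=\sum_{j\ge0}\Big(\prod_{i<j}g\circ f^i\Big)\overline{Df^j}\;(\bar\partial g\circ f^j)\,(U\circ f^{j+1}),
\qquad\text{so}\qquad|\bar\partial U|\lesssim My^{-d}\nu .
\]
This is justified by dominated convergence, since $\nu$ is integrable by \eqref{far} below.

Let $A_n=\{\nu\ge n\}\cap D(c,(2y)^d)$. The points of $D(c,(2y)^d)$ whose first entry into $D_{2y}$ lies in a given set $F$ have area $\lesssim E(2y)y^{2d-2}m(F)$. For points of $A_{n+1}$ this entry lies in $f^{-1}(A_n)\setminus D_{y/8}$, which has area $\lesssim y^{2-2d}m(A_n)$. So $m(A_n)\le(CE(2y))^ny^{2d}$, and
\begin{equation}\label{near}
\int_{D(c,(2y)^d)}\nu^3\,dm\lesssim E(2y)\,y^{2d}.
\end{equation}

By Lemma~\ref{koebe}, $\nu$ is at most the sum of the indicator functions of the sets $\phi_z(D_{2y})$, $z\in Z(y/16)$. For $2y\le Y\le\delta_1/2$, decompose these points $z$ by first entry at scale $2Y$. For the integral over $\C$, decompose at scale $\delta_1$ and use \eqref{wander}. With Lemma~\ref{poin}(b) this gives
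\begin{equation}\label{far}
\int_{D(c,Y^d)}\nu\,dm\lesssim y^2E(2Y)Y^{2d-2}P(y/16,2Y)\lesssim E(2Y)Y^{2d}\,\frac yY,
\qquad\int_\C\nu\,dm\lesssim\frac y{\delta_1}.
\end{equation}

For $z\in D(c,3y^d)$, the Cauchy--Pompeiu formula yields
\[
|U(z)-U(c)|\lesssim My^{-d}\int\Big|\frac1{z-\zeta}-\frac1{c-\zeta}\Big|\,\nu(\zeta)\,dm(\zeta)\lesssim M\,e(y).
\]
Here we used H\"older's inequality and \eqref{near} on $D(c,(2y)^d)$. On the annuli $(Y/2)^d\le|\zeta-c|<Y^d$, $Y=2^jy$, the kernel is $\lesssim y^dY^{-2d}$, and we used \eqref{far}. If $M=0$, then $U$ is entire and so $U\equiv1$, which is absurd. Hence $|U(c)|\asymp M>0$, and the first assertion follows.

If the orbit of $c$ never enters $D_y$, then $T_c(y')=T_c(y)$. Otherwise its first entry gives $z\in Z(y/2)$ with $|z-c|\le(y/L)^d$. This point lies in $Z^*(y)\cap Z^*(y')$, which proves the second assertion.
\end{proof}

We take $L$ so large that the errors in Lemma~\ref{trans} are below $10^{-2}$.

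\subsection{Admissible discs}

\begin{Def}
Put $\kappa=10^{-d}$. A parameter disc $\De=D(a,r)$ is \emph{subadmissible at scale} $x\le\delta_2$ if every $c\in\De$ is $x$-good and satisfies $r|T_c(x)|\le2\kappa x^d$. It is \emph{admissible} if also $r|T_c(x)|\ge\kappa x^d/2$ on $\De$.
\end{Def}

\begin{Lem}\label{move}
Let $\De$ be subadmissible at scale $x$, and let $c\in\De$. Every $z\in\BB_c(x)$ continues to a holomorphic function on $\De$ with $z(c')\in Z^*_{c'}(x)$ for all $c'\in\De$.
\end{Lem}
\begin{proof}
Continue the orbit $z_j=f^j(z)$ along a segment in $\De$. This is possible as long as it avoids $D_{x/4}$ before reaching $0$. While this holds, \eqref{speed} and Lemma~\ref{trans} show that $c'-z_j(c')$ has speed at most $3\kappa x^d/r$ whenever its modulus is below $3x^d$. In that range it can therefore change by at most $6\kappa x^d<(x/2)^d-(x/4)^d$. Initially $|c-z_0|<2x^d$, and $|c-z_j|\ge(x/2)^d$ for $j\ge1$. So $|c'-z_0|$ stays below $3x^d$, and $|c'-z_j|=|z_{j-1}|^d$ stays above $(x/4)^d$.
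\end{proof}

Let $\ZZ(\De)$ be the set of functions so obtained. Distinct members differ at every parameter. For $z\in\ZZ(\De)$ put
\[
F_z(c)=c-z(c),\qquad\rho_z(c)=x^{d-1}/s_{z(c)} .
\]
By Cauchy's estimate there is $\eta=\eta(d)<1/12$ such that $F_z'=T_z$ varies by at most $10^{-3}\kappa x^d/r$ on $4\eta\De$. Also $\rho_z(c)\ge E_c(x)^{-1/2}\gtrsim L$, so $\log\rho_z$ is a positive harmonic function. Harnack's inequality gives, for $c,c'\in\frac13\De$,
\begin{equation}\label{harnack}
\Big|\frac{\log\rho_z(c')}{\log\rho_z(c)}-1\Big|\lesssim\frac{|c-c'|}r\qquad\text{and}\qquad\rho_z(c)\ge\rho_z(a)^{1/2}.
\end{equation}
By \eqref{R}, the second inequality implies
\begin{equation}\label{Rc}
R_c(x)\gtrsim E_a(x)^{-1/4}\qquad(c\in\tfrac13\De).
\end{equation}

\subsection{Start-up}

\begin{Lem}\label{start}
There are scales $x_j$ with $x_{j+1}^d=\eta x_j^d/2$, and discs $\De_j=D(c_0,r_j)$ with $r_{j+1}\le\eta r_j$, such that for all large $j$ the disc $\De_j$ is admissible at scale $x_j$ and $r_{j+1}\asymp r_j$.
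\end{Lem}
\begin{proof}
Take $x_0$ very small. By Lemmas~\ref{open} and~\ref{trans}, some disc $\De_0$ is subadmissible at scale $x_0$. Suppose that $\De_j$ is subadmissible at scale $x_j$. Since $E_{c_0}(y)\to0$, \eqref{Rc} and \eqref{mono} show that all $c\in\frac13\De_j$ are $x_{j+1}$-good. Pick $z\in\ZZ(\De_j)$; there is one because precritical points accumulate at $c_0$. Let $r_{j+1}$ be the largest $r\le\eta r_j$ with
\[
r\max_{|c-c_0|\le r}|T_{z(c)}|\le\kappa x_{j+1}^d .
\]
By Lemma~\ref{trans}, $\De_{j+1}$ is subadmissible.

Suppose that equality holds here. Then the maximum is at least $\kappa x_j^d/(2r_j)$. By the choice of $\eta$, the ratio $r_{j+1}|T_c(x_{j+1})|/(\kappa x_{j+1}^d)$ lies in $[0.9,1.1]$ on $\De_{j+1}$, so this disc is admissible. As $x_{j+2}^d=\eta x_{j+1}^d/2$, equality then holds at the next step too, and $r_{j+2}\asymp r_{j+1}$.

If equality never held, we would have $r_j=\eta^jr_0$ and hence $|T_{c_0}(x_j)|=O(2^{-j})$. This contradicts $|T_{c_0}(x_{j+1})|\ge0.9\,|T_{c_0}(x_j)|$.
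\end{proof}

\section{Covering the Mandelbrot set}

\subsection{Cells}

Let $\De=D(a,r)$ be admissible at scale $x$. Put
\[
E(\De)=\sup_{c\in\De}E_c(x)\lesssim L^{-2},\qquad R(\De)=\inf_{c\in\De}R_c(x)\gtrsim E(\De)^{-1/2}.
\]
Each $F_z$ is almost affine on $4\eta\De$, with $|F_z'|\asymp x^d/r$. If it has a zero $b_z\in2\eta\De$, we write $\rho_z=\rho_z(b_z)$ and call
\[
\De_z=D(b_z,r_z),\qquad r_z=C_1r/\rho_z,
\]
a \emph{cell} of $\De$. The constant $C_1=C_1(d)$ is fixed in the next proof. For large $L$ we have $\De_z\subset3\eta\De$. By \eqref{harnack}, $\rho_z(c)\asymp\rho_z$ on $\De_z$, and by \eqref{R}, $\rho_z\gtrsim R(\De)$.

\begin{Lem}\label{cover}
The discs $\eta\De_z$ cover $\MM\cap\eta\De$ up to a null set, and $\sum_z\rho_z^{-2}\lesssim E(\De)$.
\end{Lem}
\begin{proof}
Let $c\in\MM\cap\eta\De$. By Lemma~\ref{poin}(c) and (K3), we may assume that the orbit of $c$ enters $D_x$. Its first entry gives $z\in\BB_c(x)$ with $|F_z(c)|\lesssim x^d/\rho_z(c)$. So $F_z$ has a zero $b_z$ with $|b_z-c|\lesssim r/\rho_z(c)$. By \eqref{harnack}, $\rho_z(c)\asymp\rho_z$. Hence $c\in\eta\De_z$ if $C_1$ is large enough.

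The functions $\rho_z(c)^{-2}$ are subharmonic in $c$. Therefore
\[
\sum_z\rho_z^{-2}\lesssim r^{-2}\int_\De\sum_z\rho_z(c)^{-2}\,dm(c)\lesssim E(\De).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(a)]
By (K2) and Lemma~\ref{bc}, our standing assumption holds. Lemmas~\ref{start} and~\ref{cover} give $m(\MM\cap\eta\De_j)\lesssim L^{-2}r_j^2$ for large $j$. Since $r_{j+1}\asymp r_j$, the upper density of $\MM$ at $c_0$ is $\lesssim L^{-2}$, and $L$ is arbitrary.
\end{proof}

\subsection{Iterating the covering}

Fix a cell $\De_z$, and write $b=b_z$ and $s=s_{z(b)}$. Put
\[
r(y)=\kappa y^d/|F_z'(b)|,\qquad\De_z(y)=D(b,r(y)),\qquad\omega(y)=y^{d-1}/s .
\]
Define $x_z$ by $r(x_z)=r_z$. Then $x_z^d\asymp x^d/\rho_z=sx$ and $\omega(x_z)\asymp\rho_z^{1/d}$.

\begin{Lem}\label{cell}
There is $K=K(L)$ with the following property. Suppose that $R(\De)\ge K^{2d}$, $y\le x_z$ and $\omega(y)\ge K$. Then $\De_z(y)$ is admissible at scale $y$, and for $c\in\De_z(y)$:
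\begin{enumerate}
\item[(i)] $R_c(u)\gtrsim\min\{R(\De)^{1/d},\omega(y)\}$ for $y\le u\le x$;
\item[(ii)] each $z'\in Z_c^*(y)$ equals $\phi_{z(c)}(w)$ for some $w\in Z_c(y/4)$ with $|w|\lesssim y\,\omega(y)\lesssim x$, and $s_{z'}\asymp s\,s_w$.
\end{enumerate}
Consequently $E(\De_z(y))\lesssim\omega(y)^{-2+\epsilon}$. All of this applies to $y=x_z$.
\end{Lem}
\begin{proof}
Write $z=z(c)$, and note that $|z-c|\le y^d$. For $u\ge x/2$, (i) follows from \eqref{mono}. For large $K$, the bound in (i) exceeds $L^{2d}$. So we may argue by downward induction on $u$, assuming that $c$ is $2u$-good.

Let $u<x/2$ and $z'\in\BB_c(u)$. First entry at scale $x$ and Lemma~\ref{poin}(b) give $s_{z'}\lesssim x^{d-1}/R(\De)$. First entry at scale $x/8$ gives $z'=\phi_{z''}(w)$ with $s_{z'}\lesssim s_{z''}$. There are two cases.

If $z\in\phi_{z''}(D_{x/4})$, then $z''=z$. Indeed, the orbit of $z$ first enters $D_{x/4}$ at $0$, and the intermediate images of $\phi_{z''}(D_{x/4})$ omit $0$. In this case $u^{d-1}/s_{z'}\gtrsim\omega(u)\ge\omega(y)$.

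Otherwise Koebe's theorem gives $s_{z''}x\lesssim|z'-z|\lesssim u^d$. Then
\[
s_{z'}\lesssim(u^d/x)^{1-1/d}\big(x^{d-1}/R(\De)\big)^{1/d}=u^{d-1}R(\De)^{-1/d}.
\]
In both cases \eqref{R} yields (i). So $c$ is $y$-good. Since $z\in Z^*_c(y)$, Lemma~\ref{trans} shows that $T_c(y)$ is within two per cent of $F_z'(b)$. This proves admissibility.

For (ii), note that $|z'-z|\lesssim y^d\lesssim sx$, and that $\phi_z$ is univalent on $D_{Lx/4}$. So (ii) follows from Koebe's theorem. Finally, $E_c(y)\lesssim\omega^{-2}P(y/4,Cy\omega)\lesssim\omega^{-2+\epsilon}$, where $\omega=\omega(y)$.
\end{proof}

\begin{Prop}\label{rough}
Let $\delta>0$, and let $L$ be large enough depending on $\delta$. There is a constant $C_L$ such that, if $\De$ is admissible and $R(\De)\ge K^{2d}$, then every cell satisfies
\[
m(\MM\cap\eta\De_z)\le C_L\,r^2\rho_z^{-t+\delta}.
\]
\end{Prop}
\begin{proof}
Choose $\gamma<d/(d-1)$, and then $L$, so that $\gamma'=1+(1-\epsilon/2)\gamma/d$ satisfies $2\gamma'\ge t-\delta$. Note that $\gamma'>\max\{1,\gamma\}$. For an admissible disc of radius $r$ put $\Phi(\De)=r^2E(\De)^\gamma$. By Lemma~\ref{cell}, $\Phi(\De_z)\lesssim r^2\rho_z^{-2\gamma'}$. So it suffices to prove that $m(\MM\cap\eta\De)\le C_L\Phi(\De)$ for every admissible disc $\De$.

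Call $\De$ \emph{terminal} if $E(\De)>E_1$, where $E_1=E_1(L)$ is small. If $\De$ is not terminal, then $R(\De)\ge K^{2d}$ and its cells are admissible. By Lemma~\ref{cover},
\[
\sum_z\Phi(\De_z)\le Cr^2E(\De)^{\gamma'}\le\Phi(\De),\qquad\sum_zr_z^2\le r^2/2 .
\]
Replace non-terminal discs by their cells repeatedly. By the second inequality, the parameters that never reach a terminal disc form a null set. By the first, the terminal discs have total area at most $\pi E_1^{-\gamma}\Phi(\De)$.
\end{proof}

\section{Collet--Eckmann parameters}

In this section $c_0$ is Collet--Eckmann, and constants may depend on $c_0$ and $L$.

\subsection{The size of $S(r)$}

\begin{Lem}\label{upper}
For $0<\theta'<\theta$ we have $S(r)\lesssim r^{2d/(d-\theta')}$. If $0$ is non-recurrent, this holds with $\theta'=1$. Moreover $P_{c_0}(0,\delta_1)<\infty$, $|T_{c_0}(y)|\asymp1$, and $E_{c_0}(y)\lesssim y^{4\alpha}$ for some $\alpha\in(0,1)$ independent of $L$.
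\end{Lem}
\begin{proof}
Put $Y=r^{(1-\theta')/(d-\theta')}$, and decompose the precritical points of $D(c_0,r)$ by first entry at scale $Y$. We claim that the branches $\phi_z$ that occur satisfy $s_zY\lesssim r$.

If $c_0\notin\phi_z(D_{2Y})$, this is Koebe's theorem. Otherwise let $n$ be the first time with $\xi_n\in D_{2Y}$. It is a closest return, and $n-1$ is at most the order of $z$. By Koebe's theorem, $|Df^{n-1}(z)|\asymp|\lambda_{n-1}|$ and $|f^{n-1}(z)|\lesssim Y$. So Lemma~\ref{poin}(b) gives $s_z\lesssim1/|\lambda_{n-1}|$. For small $r$,
\[
|\lambda_{n-1}|^{\theta'-1}\le|\lambda_n/\lambda_{n-1}|\lesssim Y^{d-1}.
\]
Hence $s_zY\lesssim Y^{(d-\theta')/(1-\theta')}=r$. If $0$ is non-recurrent, take for $Y$ a small constant instead, so that this case does not occur.

Now \eqref{wander} gives $\sum s_z^2\lesssim(r/Y)^2$, and therefore
\begin{equation}\label{S2}
\sum_{\zeta\in Z(u)\cap D(c_0,r)}s_\zeta^2\lesssim r^{2(d-1)/(d-\theta')}P(u,Y).
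\end{equation}
Taking $u=y/4$ and $r=3y^d$, we get $E(y)\lesssim y^{2(d-1)\theta'/(d-\theta')-\epsilon}$. So $E(y)$ and $e(y)$ are summable over dyadic scales. Lemma~\ref{poin}(b) then gives $P(0,\delta_1)<\infty$, and Lemma~\ref{trans} gives $|T(y)|\asymp1$. Finally let $u\to0$ in \eqref{S2} and raise it to the power $t/2>1$.
\end{proof}

\begin{Lem}\label{lower}
We have $S(r)\gtrsim(r/\log(1/r))^t$. If $0$ is non-recurrent, then $S(r)\gtrsim r^t$.
\end{Lem}
\begin{proof}
For a CE-map, pull-backs of small discs centred on the Julia set shrink exponentially with their order~\cite{PRS}. Each such disc of a fixed radius contains a precritical point of bounded order. Hence the least order $n(v)$ of a precritical point in $D(c_0,v)$ is $O(\log(1/v))$.

As $n(v)$ is monotone, it is constant on a subinterval of $[r/2,r]$ of length $\gtrsim r/\log(1/r)$. So there is a precritical $z\in D(c_0,r)$, of some order $n$, and a disc about $z$ of radius $\gtrsim r/\log(1/r)$ that contains no precritical point of smaller order. On this disc $f^{n-2}$ omits $\{0\}\cup f^{-1}(0)$, while $f^{n-2}(z)$ lies in the finite set $f^{-2}(0)$. The Schwarz--Pick lemma gives $s_z\gtrsim r/\log(1/r)$.

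If $0$ is non-recurrent, the orbit of $c_0$ lies in a hyperbolic set. An iterate with derivative $\asymp1/r$ then maps a subset of $D(c_0,r)$ onto a disc of fixed size centred on the Julia set. This gives a precritical point with $s_z\gtrsim r$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}

Put $a=\alpha/(3d)$, $N=2(t+1)/(t-2)$ and $\beta=\alpha/(2d^2N)$. Choose $L$ so that $\epsilon$, and the number $\delta$ in Proposition~\ref{rough}, are less than $\beta(t-2)/10$.

Given a small $r$, take $\De=\De_j$ and $x=x_j$ from Lemma~\ref{start} with $r_j\asymp x^d\asymp r^{1-a}$. Then $|F_z'|\asymp1$ on $\De$. Apply \eqref{Rc} to an earlier disc $\De_{j-i}$, with $i$ bounded. With \eqref{mono} it gives, for any fixed $C$,
\begin{equation}\label{big}
R_c(u)\gtrsim x^{-\alpha}\qquad(c\in\De,\ x\le u\le Cx).
\end{equation}
In particular, all cells of $\De$ have radius $\lesssim x^{d+\alpha}\lesssim r^{1+a}$. Suppose that $b_z\in D(c_0,2r)$, and that one of $\rho_z$ and $\rho_z(c_0)$ is at most $r^{-N}$. Then \eqref{harnack} gives
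\begin{equation}\label{same}
s_{z(b_z)}\asymp s_{z(c_0)} .
\end{equation}

\paragraph{The area in one cell.} Let $\rho_z\le r^{-N}$ and $s=s_{z(b_z)}$. We claim that
\begin{equation}\label{one}
m(\MM\cap\eta\De_z)\lesssim s^t .
\end{equation}
Let $y\le x_z$, and suppose that $\omega=\omega(y)$ exceeds a large constant. By Lemma~\ref{cell}, the disc $\De_z(y)$ is admissible and Proposition~\ref{rough} applies to it. Consider its cells. The one given by $z$ itself has centre $b_z$ and radius $C_1r(y)/\omega\le r(y/2)$.

For any other cell $z'$, Lemma~\ref{cell}(ii) gives $\rho_{z'}\asymp\omega/s_w$ with $y/4\le|w|\lesssim x$. We have $\omega\lesssim r^{-N}$. So Lemma~\ref{poin}(b), Lemma~\ref{cell}(i) and \eqref{big} give $s_w\lesssim\omega^{-\beta}$, that is, $\rho_{z'}\gtrsim\omega^{1+\beta}$. Also $\sum\rho_{z'}^{-2}\lesssim\omega^{-2+\epsilon}$. Hence
\[
\sum_{z'\ne z}\rho_{z'}^{-t+\delta}\lesssim\omega^{-2+\epsilon-(1+\beta)(t-2-\delta)}\le\omega^{-t-\beta(t-2)/2}.
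\]
Since $r(y)^2\omega^{-t}\asymp s^t$, Lemma~\ref{cover} and Proposition~\ref{rough} yield
\[
m(\MM\cap\eta\De_z(y))\le m(\MM\cap\eta\De_z(y/2))+Cs^t\,\omega(y)^{-\beta(t-2)/2}.
\]
Start from $y=x_z$ and halve $y$ until $\omega(y)\asymp1$. The error terms form a geometric series, and the last disc has area $\asymp s^t$. This proves \eqref{one}.

\paragraph{The upper bound.} A cell of $\De$ that meets $D(c_0,r)$ has $|b_z-c_0|<2r$, and hence $|z(c_0)-c_0|\le Cr$. By \eqref{same} and \eqref{one}, those with $\rho_z\le r^{-N}$ contribute $\lesssim S(Cr)$. By Proposition~\ref{rough} and Lemma~\ref{cover}, the others contribute $\lesssim r^{N(t-2-\delta)}\le r^{t+1}$. This is negligible by Lemma~\ref{lower}.

\paragraph{The lower bound.} Let $\BB'$ be the set of $z\in\BB_{c_0}(x)$ with $|z-c_0|<r/C$ and $\rho_z(c_0)\le r^{-N}$. Decompose the precritical points of $D(c_0,r/2C)$ by first entry at scale $x$. The branches that occur have diameter $\lesssim r^{1+a}$, and $P(0,x)\lesssim1$. So
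\[
S(r/2C)\lesssim\sum_{z\in\BB'}s_z^t+r^{N(t-2)},
\]
and the last term is again negligible.

If $C$ is large, then for each $z\in\BB'$ the function $F_z$ has a zero $b\in D(c_0,r/2)$. Let $k$ be the order of $z$, and put $y=\kappa_1s_{z(b)}^{1/(d-1)}$ with $\kappa_1$ small. Let $H_z$ be a disc about $b$, of radius $\asymp y^d$, on which $|F_z|\le y^d$. For $c\in H_z$, the one-quarter theorem gives
\[
f_c(D_y)\subset D(z(c),2y^d)\subset\phi_{z(c)}(D_{y/2}).
\]
So $f_c^{k+1}(D_y)\subset D_{y/2}$, and $f_c$ has an attracting cycle. Moreover, $\phi_{z(c)}$ is the branch along the orbit of $c$ up to its first entry into $D_{x/8}$. Hence $c$ determines $z$, and the discs $H_z\subset D(c_0,r)$ are pairwise disjoint. By \eqref{same}, $H_z$ has area $\asymp s_z^t$. \qed

\begin{proof}[Proof of Corollary~\ref{Cor}]
By Theorem~\ref{B} and Lemmas~\ref{upper} and~\ref{lower}, it only remains to bound the lower limit from above when $0$ is recurrent. Take closest returns $n$ with $|\lambda_n|=|\lambda_{n-1}|^{\theta+o(1)}$. Lemma~\ref{koebe} with $y=|\xi_n|$ gives a precritical point $z$ with $s_z\asymp1/|\lambda_{n-1}|$ and
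\[
|z-c_0|<r:=C|\xi_n|/|\lambda_{n-1}|=|\lambda_{n-1}|^{-(d-\theta)/(d-1)+o(1)} .
\]
Thus $S(r)\ge r^{2d/(d-\theta)+o(1)}$ along this sequence.
\end{proof}

\section{The converse}

Let $c_0$ be a Yoccoz parameter and a density point of $\C\setminus\MM$. If $0$ is non-recurrent, then $|\lambda_n|\to\infty$ by (K1). So we assume that $0$ is recurrent. Until Section 6.3 we also assume that $f=f_{c_0}$ is non-renormalizable. Constants may depend on $c_0$.

\subsection{The favourite nest}

Let $Q\ni0$ be an open Yoccoz puzzle piece. A \emph{child} of $Q$ is a critical pull-back $Y$, of some order $n$, such that $f^n:Y\to Q$ has degree $d$. The first child $P$ contains all critical pull-backs of $Q$. Under the first return map to $Q$, the orbit of $0$ eventually leaves $P$ and later comes back to $P$. The \emph{favourite child} is the child whose order is the time of this comeback. We use the following facts.

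\begin{enumerate}
\item[(F1)] There is a nest $Q^0\supset P^0\supset Q^1\supset\cdots$ shrinking to $0$, in which $P^j$ is the first child and $Q^{j+1}$ the favourite child of $Q^j$. The moduli $\md(Q^j\setminus P^j)$ are bounded below~\cite[Proposition~2.4]{AKLS}.
\item[(F2)] Each critical piece $Y$ has a parapuzzle piece $\mathcal Y\ni c_0$, which is a Jordan domain~\cite[Section~3]{ALS}. The curves $\partial f(Q)$ and $\partial f(P)$ move holomorphically over $\mathcal Q$. If $Y$ is a child of $Q$ of order $n$, then $\mathcal Y\subset\mathcal P$, and $Y_c\subset P_c$ is a child of $Q_c$ for $c\in\mathcal Y$. The function $\xi_n$ is a diagonal to the motion of $\partial Q$ over $\mathcal Y$, in the sense of~\cite[Section~2]{ALS}. In particular it has exactly one zero in $\mathcal Y$, and this zero is simple.
\item[(F3)] The moduli $\md(\mathcal Q^j\setminus\mathcal P^j)$ are bounded below for large $j$~\cite[Section~4]{ALS}.
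\end{enumerate}

We recall how (F3) arises. Let $V\subset f(Q^j)$ be the univalent pull-back of $P^{j-1}$ that contains $c_0$. By (F1) and~\cite[Lemma~2.2]{AKLS}, $\md(V\setminus f(P^j))$ is bounded below. Over the parapuzzle piece of $V$, the motion of $\partial V\cup\partial f(P^j)$ has uniformly quasiconformal extensions~\cite[Theorem~4.4]{AKLS}. Then~\cite[Lemma~2.2]{ALS} bounds the hyperbolic diameter of $\mathcal P^j$ in that piece.

Let $n_j\ge1$ be the first time with $\xi_{n_j}(c_0)\in P^j$. Every $n\le n_j$ with $\xi_n\in Q^j$ is the order of a child of $Q^j$, since all critical pull-backs of $Q^j$ lie in $P^j$.

\begin{Lem}\label{param}
$|\lambda_{n_j}(c_0)|\to\infty$.
\end{Lem}
\begin{proof}
Suppose that these numbers are bounded along a subsequence. Drop the index $j$, and let $Y$ be the child of order $n=n_j$.

By Slodkowski's theorem, extend the motion of $\partial f(Q)\cup\partial f(P)$ over $\mathcal Q$ to the annulus between these curves. By (F3) its dilatation is uniformly bounded over $\mathcal P$. There the critical value lies outside the annulus, so the motion lifts to a uniformly quasiconformal motion $h_c$ of $Q\setminus\overline P$. By~\cite[Lemmas~2.1 and~2.3]{ALS}, the equation $h_c(w)=\xi_n(c)$ has a unique solution $c=\chi(w)\in\mathcal Y$. The map $\chi$ is a uniformly quasiconformal embedding, and it takes $\partial Q$ to $\partial\mathcal Y$.

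By (F1), $P$ lies in a hyperbolic disc of $Q$ about $0$ of bounded radius. Let $\Gamma$ be the concentric circle of twice that radius, and let $B\subset\mathcal Y$ be the domain bounded by $\chi(\Gamma)$. It contains $c_0$ and the zero $b$ of $\xi_n$. Both points are separated from $\partial B$ by an annulus of definite modulus. Let $\tau:B\to D_1$ be conformal with $\tau(b)=0$. Then $|\tau(c_0)|$ is bounded away from $1$.

Fix $w_0\in\Gamma$ and put $u(c)=h_c(w_0)$. The map $h_c$ is uniformly quasiconformal on an annulus of fixed modulus around $\Gamma$, and it omits $0$. Hence $|h_c|\asymp|u(c)|$ on $\Gamma$, and $h_c(\Gamma)$ has bounded hyperbolic diameter in $Q_c$. Applying the maximum principle to $\xi_n/(u\tau)$ and its reciprocal, we get
\[
|\xi_n(c)|\asymp|u(c)|\,|\tau(c)|\qquad(c\in B).
\]

Put $G=u^{d-1}\lambda_{n-1}$. The branch of $f_c^{-(n-1)}$ on $Q_c$ takes values in $f_c(P_c)\subset D(c,C|u|^d)$. So Koebe's theorem gives $|G|\gtrsim1$ on $B$, and Harnack's inequality applies to $\log|CG|$. By assumption,
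\[
|\tau(c_0)|^{d-1}|G(c_0)|\asymp|\lambda_n(c_0)|\lesssim1 .
\]
Thus $|\tau(c_0)|\log|CG(c_0)|\lesssim1$, and Harnack's inequality gives $|G(b)|\asymp|G(c_0)|$. With $\sigma=|G(b)|^{-1/(d-1)}$ we obtain $|\tau(c_0)|\lesssim\sigma$.

Now let $\kappa_1$ be a small constant, $|\tau(c)|\le\kappa_1^2\sigma$ and $y=\kappa_1\sigma|u(c)|$. Again $|G(c)|\asymp|G(b)|$. So $|\xi_n(c)|\lesssim\kappa_1y$ and $|\lambda_{n-1}(c)|\,y^d\lesssim\kappa_1y$. By Koebe's theorem $f_c^n(D_y)\subset D_{y/2}$, and hence $c\in\MM$. Koebe's theorem for $\tau^{-1}$ now shows that $\MM$ contains a disc about $b$ of radius $\gtrsim|b-c_0|$. By (F3), $b\to c_0$. This contradicts the density assumption.
\end{proof}

\subsection{Backward contraction}

\begin{Lem}\label{dyn}
The critical pull-backs of $D_y$ have diameter $o(y)$.
\end{Lem}
\begin{proof}
Write $\rad V=\dist(0,\partial V)$ and $x_j=\rad Q^j$. We drop $j$ when it is clear. By (F1), the set $P\cup D_{x/2}$ has bounded hyperbolic diameter in $Q$. Let $Y$ be a child of order $n$, let $w\in Y$, and suppose that $\xi_n$ and $f^n(w)$ lie in this set. Koebe's theorem gives
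\begin{equation}\label{child}
(\rad Y)^d\asymp\frac{x\,|\xi_n|^{d-1}}{|\lambda_n|},\qquad|w|\lesssim|\lambda_n|^{-1/d}\max\{|f^n(w)|,|\xi_n|\}.
\end{equation}
Take $n=n_j$ and use Lemma~\ref{param}. We find that the first child $P'$ of $P$ has diameter $o(x_j)$. We also get $x_{j+1}=o(x_j)$, since $Q^{j+1}$ lies in the child of order $n_j$.

Suppose that there are $y\to0$ and critical pull-backs $W$ of $D_y$, of orders $k$, with $\diam W\gtrsim y$. Passing to a subsequence, we can choose $j$ with $x_{j+1}\lesssim y=o(x_j)$, and assume that $\rad P/x$ converges.

\emph{Step 1. There is $x'\asymp x$, $x'\le x/2$, such that all critical pull-backs of $D_{x'}$ have diameter $o(x)$.}
A critical pull-back of order greater than $n_j$ is mapped by $f^{n_j}$ into $P$, so it lies in $P'$. For orders $n\le n_j$ it suffices, by \eqref{child}, to show that $|\lambda_n|\to\infty$. If $\rad P\asymp x$, take $x'=\frac12\rad P$. Then only $n=n_j$ occurs. If $\rad P=o(x)$, take $x'=x/2$. For $n<n_j$ we have $|\xi_n|\ge\rad P\ge\rad Y$, so \eqref{child} gives $|\lambda_n|\gtrsim x/\rad P\to\infty$.

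\emph{Step 2. Every pull-back of $D_y$ that meets $Q$ is surrounded in $Q$ by an annulus whose modulus tends to infinity.}
Choose $y'\ge y$, with $y'=o(x)$, such that the critical pull-backs of $D_{x'}$ lie in $D_{y'}$. As in Lemma~\ref{bc}, each pull-back of $D_y$ lies in a set $\phi(D_{y'})$, where $\phi$ is a univalent inverse branch on $D_{x'}$. If it meets $Q$, then $\phi(D_{x'})\subset Q$, because puzzle pieces are nested or disjoint.

\emph{Step 3.} Suppose that $Q$ has a child $Y$ of order $n\le k$ with $\rad Y\lesssim y$. Apply Step 2 to $f^n(W)$ and lift the annulus to $Y$. This gives $\diam W=o(\rad Y)=o(y)$, a contradiction.

Taking $Y=Q^{j+1}$, we see that $k$ is less than the order of the favourite child. Taking $Y=P$, we see that $y=o(\rad P)$, so $\xi_k\in P$. Let $p$ be the order of $P$. By the definition of the favourite child, $k=lp$ and $\xi_p,\dots,\xi_{lp}\in P$. In particular $n_j=p$, and the sets $f^{ip}(W)$, $0\le i\le l$, lie in $P$. By \eqref{child},
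\[
|w|\le o(1)\max\{|f^p(w)|,|\xi_p|\}\qquad\text{whenever }w,f^p(w)\in P .
\]
If $|\xi_p|>y$, then applying this backwards from $\xi_{lp}\in D_y$ gives $|\xi_p|<|\xi_p|$. So $|\xi_p|\le y$, and the same inequality gives $\diam W=o(y)$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{A}(b)}

We first extend Lemma~\ref{dyn} to renormalizable maps when $d=2$. Then $c_0$ lies in a small copy of $\MM$, away from its root, and straightens to a non-renormalizable Yoccoz parameter $\hat c$. The straightening map extends quasiconformally near $c_0$~\cite[Theorem~5.5]{Ly}, and quasiconformal maps preserve density points~\cite{GK}. So $\hat c$ is a density point of $\C\setminus\MM$, and Lemma~\ref{dyn} applies to $f_{\hat c}$. For small $y$, the critical pull-backs of $D_y$ under $f_{c_0}$ are those under its renormalization. The hybrid conjugacy is quasisymmetric near $0$, so they have diameter $o(y)$.

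In all cases, Lemma~\ref{bc} now gives $R_{c_0}(y)\to\infty$. We finish as in the proof of~\cite[Theorem~B]{LS}. Given $n$, put $k_0=0$, and let $k_{i+1}\in(k_i,n]$ be a time at which $|\xi_k|$ is smallest. Continue as long as this minimum $y_{i+1}$ is below $\delta_1$. Since $|\xi_{k_i}|\le y_{i+1}$, Lemma~\ref{koebe} and Koebe's theorem give
\[
|\lambda_{k_{i+1}}/\lambda_{k_i}|\ge R(2y_{i+1})/C\ge1 .
\]
The remaining part of the orbit avoids $D_{\delta_1}$, so its derivative is bounded below by (K1). Hence $|\lambda_n|\gtrsim R(2y_1)$. By recurrence $y_1\to0$ as $n\to\infty$, and therefore $|\lambda_n|\to\infty$. \qed

\end{document}
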